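\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tsep}{t_{\mathrm{sep}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A short proof of the cutoff criterion for random walks on nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermon, Huang and Salez proved that, under a degree condition, cutoff for
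random walks on finite nilpotent groups is equivalent to the product
condition. We give a short, self-contained proof under the same hypothesis,
for arbitrary weighted and non-symmetric walks. The passage to the
Abelianization uses Schur's lemma and a single commutator. On the
Abelianization, a Poisson identity shows that the logarithm of one plus the
density is Lipschitz, and cutoff follows from two classical Poincar\'e
inequalities. We also recover their comparison of mixing profiles and
sharpen their bound on the relaxation time.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a simpler proof of the main result of Hermon, Huang and
Salez \cite{HHS}, restated as Theorem~\ref{thm:cutoff}: for random walks on
finite nilpotent groups satisfying the condition \eqref{DC} below, the
product condition characterizes total variation cutoff. Their second main
result, Theorem~\ref{thm:reduction}, compares the walk with its image in the
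Abelianization, and follows from the same argument and one further lemma. No
result from \cite{HHS}, or from the literature on cutoff, is used in the
proofs.

Let $G$ be a nontrivial finite nilpotent group of step $L$, with lower
central series $G=G_1\supseteq G_2\supseteq\cdots$. Let $\mu$ be a
probability measure whose support generates $G$. We write
$A:=G_\ab=G/G_2$, and $\nu:=\mu_\ab$ for the image of $\mu$ in $A$. The
symmetrization of $\mu$ is $\mu_\sym(g):=\frac12(\mu(g)+\mu(g^{-1}))$, and
$\nu_\sym$ is defined in the same way. Put
\[
T:=\operatorname{supp}(\nu_\sym),\qquad m:=|T|,\qquad
\mu_*:=\min_{a\in T}\nu_\sym(a).
\]
The degree condition of \cite{HHS} reads
\begin{equation}\tag{DC}\label{DC}
m\ \le\ \frac{\log|A|}{5\max\{\log\log|G|,L\}+\log(1/(m\mu_*))}.
\end{equation}
We use it only once, to show that the relaxation time on $A$ is much larger
than $4^L/\mu_*$. The proof then rests on two observations.

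\medskip\noindent
\textbf{Reduction through one commutator.}
In an irreducible representation of dimension greater than one, some short
commutator commutes with all of $G$ up to scalars, and these scalars form a
nontrivial character of $A$. If a vector has small energy $E$, this
character has energy of order at most $E^2$. Hence, up to a factor depending
on $L$ and $\mu_*$, the non-Abelian part of the walk relaxes in the
\emph{square root} of the Abelian relaxation time. It is therefore
negligible long before the projected walk mixes.

\medskip\noindent
\textbf{Cutoff through a regularized density.}
The entropy proof of cutoff for diffusions \cite{Sdiff} needs a chain rule,
which fails for a discrete density $f$ where $f$ varies quickly. At the
relevant times this can happen only where $f$ is very small: the function
$1+f$ changes by a factor of at most two across every edge. We run the
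entropy argument on $(1+f)/2$, for which the chain rule holds up to an
absolute constant.

\section{Statements of our results}

\subsection{Definitions and notation}
The walk driven by $\mu$ starts at the identity and, at rate $1$, is
multiplied on the right by an independent sample from $\mu$. Let $f_t$ be
its density at time $t$ with respect to the uniform law $\pi_G$. All norms
$\|\cdot\|_p$ refer to the uniform law, and
$d_\mu(t):=\frac12\|f_t-1\|_1$. The quantities
\[
d_\mu(t),\qquad \|f_t-1\|_p,\qquad 1-\min f_t
\]
are continuous and nonincreasing in $t$. The first times at which they are
at most $\ep$ are denoted by $\tmix(\mu,\ep)$, $\tmix^{\ell^p}(\mu,\ep)$ and
$\tsep(\mu,\ep)$, and $\tmix(\mu):=\tmix(\mu,1/4)$. The relaxation time
$\trel(\mu)$ is the inverse spectral gap of $\mu_\sym$, that is, the best
constant in
\begin{equation}\label{eq:poincare}
\Var_{\pi_G}(h)\le\trel(\mu)\,\EE(h),\qquad
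\EE(h):=\frac12\sum_{s\in G}\mu(s)\|h(\cdot\,s)-h\|_2^2 .
\end{equation}
The same notation applies to the walk on $A$ driven by $\nu$. A sequence of
walks has \emph{cutoff} if there are times $t_n$ such that, for each
$\eta\in(0,1)$, the total variation distance tends to $1$ at time
$(1-\eta)t_n$ and to $0$ at time $(1+\eta)t_n$. We usually omit the index
$n$, and write $x\ll y$ for $x/y\to0$. Finally, set
\[
\trel:=\trel(\nu),\qquad \tau:=\frac{32\cdot4^L}{\mu_*},\qquad
R:=\frac{\trel}{\tau}.
\]

\subsection{Main results}
The first and third theorems below are Theorems~2.3 and~2.6 of \cite{HHS}.
The second strengthens Theorem~2.4 there.

\begin{thm}[Reduction to the Abelianization]\label{thm:reduction}
Assume \eqref{DC}. If $|G|$ exceeds an absolute constant, then
$\trel(\mu)=\trel(\nu)$. If $\ep\in(0,1)$, $0<\delta<\min\{\ep,1-\ep\}$, and
$|G|$ exceeds a constant depending only on $\delta$, then for all
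$p\in[1,\infty]$,
\begin{gather*}
\tmix^{\ell^p}(\nu,2\ep)\le\tmix^{\ell^p}(\mu,2\ep)
\le\tmix^{\ell^p}(\nu,2\ep-2\delta),\\
\tsep(\nu,\ep)\le\tsep(\mu,\ep)\le\tsep(\nu,\ep-\delta).
\end{gather*}
\end{thm}

\begin{thm}[Unconditional relaxation-time bound]\label{thm:rel}
We always have
\[
\trel(\nu)\le\trel(\mu)\le\max\{\trel(\nu),\ 32\cdot4^L/\mu_*\}.
\]
\end{thm}

\begin{thm}[Cutoff and the product condition]\label{thm:cutoff}
Consider a sequence of pairs $(G,\mu)$ with $|G|\to\infty$. Assume
\eqref{DC}, or only its consequence $R\gg(\log|G|)^2$. Then these four
statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the walks on $G$ have cutoff;
\item the projected walks on $A$ have cutoff;
\item $\trel(\nu)\ll\tmix(\nu)$;
\item $\trel(\nu)\ll\tmix(\mu)$.
\end{enumerate}
\end{thm}

\begin{remark}[The window]\label{rmk:window}
Under the same hypothesis we recover the estimate of \cite[Remark~2.7]{HHS}:
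for fixed $\ep\in(0,1/2)$ and large $n$,
\[
\tmix(\mu,\ep)-\tmix(\mu,1-\ep)\le C_\ep\sqrt{\tmix(\nu)\trel(\nu)}.
\]
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:discussion} compares the argument with earlier proofs and
credits its sources. Section~\ref{sec:reduction} proves
Theorems~\ref{thm:rel} and~\ref{thm:reduction}. Section~\ref{sec:abelian}
bounds the mixing window on $A$, and Section~\ref{sec:cutoff} deduces
Theorem~\ref{thm:cutoff}. A reader interested only in
Theorem~\ref{thm:cutoff} may skip \S\ref{sec:profiles}.

\section{Discussion of results and related work}\label{sec:discussion}

\subsection{Earlier proofs}
We keep the plan of \cite{HHS}: split $L^2(G)$ into the functions on $A$ and
their orthogonal complement, show that the complement is negligible, and
then treat $A$. Both steps are carried out differently.

The reduction in \cite{HHS} bounds the word length of powers of iterated
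commutators, refines the lower central series into cyclic steps, and
compares Dirichlet forms along paths with randomly lifted letters. It also
needs geometric bounds on Abelian mixing times.
Proposition~\ref{prop:gap} and the pigeonhole principle take the place of
all of this. The resulting Theorem~\ref{thm:rel} has $4^L/\mu_*$ where
\cite[Theorem~2.4]{HHS} has $m^2(64^L/\mu_*+m^2/\mu_*^2)$. The order $4^L$
is attained by the dihedral walk of \cite[Example~3.1]{HHS}. For
conjugacy-invariant walks, a reduction under other hypotheses is due to
Huang \cite{Huang}.

On $A$, the proof in \cite{HHS} passes to Brownian motion on a torus by a
local limit theorem, and then applies the theorem of Salez \cite{Sdiff}.
Blachar, Hermon and Salez \cite{BHS} have since found a discrete argument.
They derive a weighted Poincar\'e inequality for Poisson laws from Hardy's
inequality, tensorize it, project it to the group, and apply the varentropy
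method. Their result reaches much larger degrees than
Proposition~\ref{prop:window} does. In the range needed here,
Lemma~\ref{lem:harnack} makes the weighted inequality unnecessary. It also
involves only the smallest atom of $\nu_\sym$, as \eqref{DC} does, rather
than the smallest atom of $\nu$.

\subsection{Related work on nilpotent groups}
Inequality \eqref{eq:uncertainty} below is the usual commutator proof of the
uncertainty principle. For the Heisenberg group, the square-root gain is
known from norm estimates for Harper's operator; see Boca and Zaharescu
\cite{BZ} and the formulation by Ozawa \cite[Corollary~3]{Ozawa}. That
commutation with an element of the second centre is a homomorphism is
classical. Related uses of nilpotency in the study of almost invariant
vectors appear in \cite{CMS,EJK}. The pigeonhole argument in
Lemma~\ref{lem:DC} is Dirichlet's; see \cite{FMT} for spectral bounds of
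this type.

\subsection{Related work on entropy and cutoff}
Section~\ref{sec:abelian} follows the method of Salez \cite{Sjems,Sdiff},
which turns a local Poincar\'e inequality into a differential inequality for
the entropy. The local Poincar\'e inequality on Abelian groups is standard
Bakry--\'Emery theory; see \cite{KKRT}. Pedrotti and Salez \cite{PS1}
observed that a Lipschitz bound on the log-density gives an approximate
chain rule, and they compare a law with equilibrium through the minimum of
the two measures in \cite{PS2}. Poisson jump counts are used for varentropy
estimates in \cite{HHPS,BHS}. The Lipschitz bound in \cite{PS1} is
logarithmic in the degree, and this loss is what keeps that argument from
reaching the product condition. Our modification is to replace $f$ by
$(1+f)/2$, which removes the loss in the present regime.

\section{Reduction to the Abelianization---Proofs of Theorems
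\ref{thm:reduction} and \ref{thm:rel}}\label{sec:reduction}

\subsection{Preliminaries on characters}
Let $X_t$ be the walk on $A$. The characters $\chi$ of $A$ diagonalize it,
and
\begin{equation}\label{eq:characters}
|\E\chi(X_t)|=e^{-t\gamma(\chi)},\qquad
\gamma(\chi):=\frac12\sum_{a\in T}\nu_\sym(a)|\chi(a)-1|^2,\qquad
\frac1{\trel}=\min_{\chi\ne1}\gamma(\chi).
\end{equation}
Projection does not increase total variation, and a minimizing character has
modulus one and mean zero under $\pi_A$. Hence
\begin{equation}\label{eq:lower}
d_\mu(t)\ge d_\nu(t)\ge\tfrac12e^{-t/\trel}.
\end{equation}

\begin{lemma}\label{lem:DC}
Condition \eqref{DC} implies $R\ge(\log|G|)^7/2560$.
\end{lemma}

\begin{proof}
Let $q\ge1$ be the largest integer with $q^m<|A|$, so that
$2q\ge|A|^{1/m}$. Cut the unit circle into $q$ equal arcs. Among the $|A|$
characters there are two that send each $a\in T$ to the same arc. Their
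ratio $\chi\neq1$ has $\gamma(\chi)\le2\pi^2/q^2$, and so
$\trel\ge|A|^{2/m}/80$.

Put $M:=\max\{\log\log|G|,L\}$. Since $m\mu_*\le1$, condition \eqref{DC}
gives $m\le\log|A|\le e^M$ and $|A|^{1/m}\ge e^{5M}/(m\mu_*)$. Therefore
\[
\mu_*\trel\ge\frac{e^{10M}}{80\,m\,(m\mu_*)}\ge\frac{e^{9M}}{80}.
\]
Now divide by $32\cdot4^L\le32e^{2M}$.
\end{proof}

\subsection{The commutator estimate}

\begin{prop}\label{prop:gap}
Let $\rho$ be an irreducible unitary representation of $G$ of dimension
greater than one, and let $v$ be a unit vector. Then
\[
E:=\frac12\sum_{s\in G}\mu(s)\|\rho(s)v-v\|^2\ \ge\
\min\Big\{\frac1\tau,\ \frac1{\sqrt{\tau\trel}}\Big\}.
\]
\end{prop}

\begin{proof}
We may assume $E\le1/\tau$. The displacement $D(g):=\|\rho(g)v-v\|$
satisfies $D(gh)\le D(g)+D(h)$ and $D(g^{-1})=D(g)$. In each coset $a\in T$
choose an element $s_a$ minimizing $D$. Then
\begin{equation}\label{eq:lifts}
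\sum_{a\in T}\nu_\sym(a)D(s_a)^2\le2E,\qquad\text{so}\qquad
D(s_a)\le b:=\sqrt{2E/\mu_*}\le2^{-L}.
\end{equation}
The elements $s_a$ generate $G$, because their images generate $A$ and every
maximal subgroup of a finite nilpotent group contains $G_2$. In particular,
some $\rho(s_a)$ is not a scalar.

Among the commutators $w=[\cdots[s_{a_1},s_{a_2}],\dots,s_{a_j}]$, $j\ge1$,
for which $\rho(w)$ is not a scalar, take one with $j$ maximal. The central
subgroup $G_L$ acts by scalars by Schur's lemma, so $j\le L-1$. From
$D([x,y])\le2D(x)+2D(y)$ we get $D(w)\le(3\cdot2^{j-1}-2)b$, and hence
\begin{equation}\label{eq:short}
D(w)+b\le2^Lb\le1.
\end{equation}
By maximality, every $\rho([w,s_a])$ is a scalar. Thus a relation
\[
\rho(w)\rho(g)\rho(w)^{-1}=\chi(g)\rho(g),\qquad |\chi(g)|=1,
\]
holds for the generators $g=s_a$, and hence for all $g\in G$. The function
$\chi$ is multiplicative, so it is a character of $A$. It is nontrivial,
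since otherwise $\rho(w)$ would be a scalar by Schur's lemma.

Fix $a\in T$ and put $U:=\rho(w)$, $V:=\rho(s_a)$. Then
\[
(\chi(a)-1)VU=UV-VU=(U-I)(V-I)-(V-I)(U-I).
\]
Evaluating at $v$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:uncertainty}
|\chi(a)-1|\,|\langle VUv,v\rangle|\le2D(w)D(s_a).
\end{equation}
By \eqref{eq:short},
$\operatorname{Re}\langle VUv,v\rangle=1-\frac12D(s_aw)^2\ge\frac12$.
Therefore $|\chi(a)-1|\le4\cdot2^Lb\,D(s_a)$. Squaring and summing over $a$
with \eqref{eq:characters} and \eqref{eq:lifts}, we conclude that
\[
\frac1{\trel}\le\gamma(\chi)\le16\cdot4^Lb^2E=\tau E^2.\qedhere
\]
\end{proof}

Let $\bar f_t$ be the average of $f_t$ over the cosets of $G_2$. It is the
density of the projected walk, regarded as a function on $G$.

\begin{corollary}\label{cor:density}
If $R\ge1$, then $\|f_t-\bar f_t\|_\infty\le|G|\exp(-\sqrt R\,t/\trel)$ for
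all $t\ge0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:rel} and Corollary~\ref{cor:density}]
Let $G$ act on the complex space $L^2(G)$ by right translations. The
functions constant on cosets of $G_2$ form an invariant subspace, on which
$\EE$ is the Dirichlet form of $\nu$. Its orthogonal complement $\mathcal Z$
is an orthogonal sum of irreducible subspaces. None of these is
one-dimensional, since $G_2$ acts trivially in dimension one. The form $\EE$
is additive over orthogonal invariant subspaces, so
Proposition~\ref{prop:gap} gives
\[
\EE(h)\ge\gamma_\perp\|h\|_2^2\quad\text{for }h\in\mathcal Z,
\qquad\text{where}\quad
\gamma_\perp^{-1}:=\max\{\tau,\sqrt{\tau\trel}\}.
\]
Consequently
$\trel\le\trel(\mu)\le\max\{\trel,\gamma_\perp^{-1}\}=\max\{\trel,\tau\}$,
which is Theorem~\ref{thm:rel}.

The projection $h_t:=f_t-\bar f_t$ of $f_t$ onto $\mathcal Z$ solves
$\partial_th_t=\sum_s\mu(s)h_t(\cdot\,s^{-1})-h_t$. Thus
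$\frac{d}{dt}\|h_t\|_2^2=-2\EE(h_t)\le-2\gamma_\perp\|h_t\|_2^2$, and
\[
\|h_t\|_\infty\le|G|^{1/2}\|h_t\|_2
\le|G|^{1/2}e^{-\gamma_\perp t}\|f_0\|_2=|G|e^{-\gamma_\perp t}.
\]
When $R\ge1$, we have $\gamma_\perp=\sqrt R/\trel$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}\label{sec:profiles}
To cover thresholds close to $1$, we need a complement to \eqref{eq:lower}.

\begin{lemma}\label{lem:high}
For all $t\ge0$, we have
$1-d_\nu(t)\le3(t/\trel)^{1/3}+(\mu_*\trel)^{-1/2}$.
\end{lemma}

\begin{proof}
By continuity we may take $t>0$. Let $\chi$ attain the minimum in
\eqref{eq:characters}, and let $q$ be its order. Some $a\in T$ has
$\chi(a)\neq1$, and then $|\chi(a)-1|\ge4/q$. Hence
$1/\trel\ge8\mu_*/q^2$, and $1/q\le(\mu_*\trel)^{-1/2}$.

Put $r:=(t/\trel)^{1/3}$ and $B:=\{x\in A:|\chi(x)-\E\chi(X_t)|\le r\}$. The
variance of $\chi(X_t)$ is $1-e^{-2t/\trel}\le2r^3$, so
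$\PP(X_t\in B)\ge1-2r$. Under $\pi_A$, the value of $\chi$ is a uniform
$q$-th root of unity. Any two points of $\chi(B)$ are within angle $\pi r$
of each other, so $\pi_A(B)\le r+1/q$. Finally,
$d_\nu(t)\ge\PP(X_t\in B)-\pi_A(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For large $|G|$, Lemma~\ref{lem:DC} gives $R\ge1$, so
$\trel(\mu)=\trel(\nu)$ by Theorem~\ref{thm:rel}. The lower bounds on the
mixing times hold because averaging over cosets neither increases
$\|f_t-1\|_p$ nor decreases $\min f_t$.

For the upper bounds, let $t$ be $\tmix^{\ell^p}(\nu,2\ep-2\delta)$ or
$\tsep(\nu,\ep-\delta)$. In both cases $d_\nu(t)\le\ep-\delta\le1-2\delta$.
If $|G|$ is large in terms of $\delta$, then
$(\mu_*\trel)^{-1/2}\le R^{-1/2}\le\delta$, and Lemma~\ref{lem:high} yields
$t\ge(\delta/3)^3\trel$. By Corollary~\ref{cor:density} and
Lemma~\ref{lem:DC},
\[
\|f_t-\bar f_t\|_\infty\le|G|\exp\big(-(\delta/3)^3\sqrt R\big)\le\delta,
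\]
again for $|G|$ large in terms of $\delta$ alone. The triangle inequality
gives $\|f_t-1\|_p\le2\ep$ in the first case and $1-\min f_t\le\ep$ in the
second.
\end{proof}

\section{Mixing on Abelian groups via a regularized density}
\label{sec:abelian}

In this section we write $A$ additively, let $p_t$ be the law of $X_t$, and
set
\[
F_t:=\frac{1+|A|\,p_t}{2},\qquad
|\nabla h|^2(x):=\sum_{a\in A}\nu(a)\big(h(x+a)-h(x)\big)^2.
\]
Thus $F_t$ is the density of $\frac12(p_t+\pi_A)$, and
$d_\nu(t)=\|F_t-1\|_1$.

\subsection{Preliminaries}
Every real function $h$ on $A$ satisfies
\begin{equation}\label{eq:twoP}
\Var_{\pi_A}(h)\le\tfrac12\trel\,\pi_A\big(|\nabla h|^2\big),\qquad
\Var_{p_t}(h)\le t\,p_t\big(|\nabla h|^2\big).
\end{equation}
The first inequality is \eqref{eq:poincare}. For the second, let $(P_u)$ be
the semigroup of the walk. It commutes with translations, so
$|\nabla P_uh|^2\le P_u|\nabla h|^2$ by Jensen's inequality. Differentiating
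$u\mapsto P_u\big((P_{t-u}h)^2\big)$ then gives
\[
P_t(h^2)-(P_th)^2=\int_0^tP_u|\nabla P_{t-u}h|^2\,du\le t\,P_t|\nabla h|^2,
\]
and we evaluate this at $0$.

\begin{lemma}\label{lem:harnack}
If $\mu_*t\ge16\log|A|$, then $F_t(x+a)\ge\frac12F_t(x)$ for all $x\in A$
and $a\in T$.
\end{lemma}

\begin{proof}
In each pair $\pm a\in T$, at least one element has $\nu$-mass at least
$\mu_*$. It is therefore enough to show that
\begin{equation}\label{eq:harnack}
|F_t(x-a)-F_t(x)|\le\tfrac12F_t(x)\qquad\text{for all $x$, whenever }
\nu(a)\ge\mu_*,
\end{equation}
since this gives the claim for both $a$ and $-a$.

The number $N$ of jumps by $a$ up to time $t$ is Poisson with mean
$\lambda:=t\nu(a)\ge16\log|A|\ge8$, and it is independent of $X_t-Na$. The
identity $k\,\PP(N=k)=\lambda\,\PP(N=k-1)$ gives
$\E[N;X_t=x]=\lambda p_t(x-a)$. Hence
\[
\lambda|p_t(x-a)-p_t(x)|\le\E\big[|N-\lambda|;X_t=x\big]
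\le\frac\lambda2\,p_t(x)+\E\Big(|N-\lambda|-\frac\lambda2\Big)_+.
\]
Since $y_+\le2e^{y/4}$ and $\E e^{\pm(N-\lambda)/4}\le e^{\lambda/16}$, the
last expectation is at most $4e^{-\lambda/16}\le\lambda/(2|A|)$. Multiplying
by $|A|/(2\lambda)$ gives \eqref{eq:harnack}.
\end{proof}

\subsection{The mixing window}

\begin{prop}\label{prop:window}
Suppose that $\mu_*\trel\ge16\log|A|$, and let $0<\ep\le1/8$. Put
$t_0:=\tmix(\nu,1-\ep)$ and $t_1:=\tmix(\nu,\ep)$. Then $t_1\ge\trel$ and
\[
t_1-t_0\le13\,\ep^{-2}\sqrt{t_1\trel}.
\]
\end{prop}

\begin{proof}
The bound $t_1\ge\trel$ follows from \eqref{eq:lower}. Let
$\max\{t_0,\trel\}<t<t_1$, so that $\ep\le d_\nu(t)\le1-\ep$. Write
\[
F:=F_t,\qquad g:=\log F,\qquad r_a:=F(\cdot+a)/F,\qquad
H(t):=\pi_A(F\log F)\ge0.
\]
Since $\partial_tF=\sum_a\nu(a)F(\cdot-a)-F$ and $\pi_A(F(r_a-1))=0$,
\[
J:=-H'(t)=\sum_{a\in A}\nu(a)\,\pi_A\big(F\,(r_a-1-\log r_a)\big).
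\]
We bound $J$ from below in two ways.

\smallskip
First, $r-1-\log r\ge(\sqrt r-1)^2$ for all $r>0$, so \eqref{eq:twoP} gives
$J\ge\pi_A(|\nabla\sqrt F|^2)\ge2\Var_{\pi_A}(\sqrt F)/\trel$. For
independent uniform $Y,Y'\in A$, factoring a difference of squares and using
the Cauchy--Schwarz inequality gives
\[
d_\nu(t)^2\le\big(\E|F(Y)-F(Y')|\big)^2\le8\Var_{\pi_A}(\sqrt F).
\]
Therefore
\begin{equation}\label{eq:first}
J\ge\frac{\ep^2}{4\trel}.
\end{equation}

Second, $r-1-\log r\ge\frac14(\log r)^2$ for $r\ge\frac12$, by Taylor's
formula in the variable $\log r$. Since $t\ge\trel$, Lemma~\ref{lem:harnack}
applies, and together with \eqref{eq:twoP} it gives
\[
J\ge\tfrac14\pi_A\big(F|\nabla g|^2\big)
=\tfrac18(p_t+\pi_A)\big(|\nabla g|^2\big)
\ge\frac{\Var_{p_t}(g)+\Var_{\pi_A}(g)}{8t}.
\]
Now $2H=p_t(g)+\pi_A(g)$, and $\pi_A(g)\le0$ by Jensen's inequality. So at
every point of $A$,
\[
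4H^2\le\big(p_t(g)-\pi_A(g)\big)^2
\le2\big(g-p_t(g)\big)^2+2\big(g-\pi_A(g)\big)^2.
\]
Integrate this against the measure $\min\{p_t,\pi_A\}$, whose mass is
$1-d_\nu(t)\ge\ep$. We obtain
$2\ep H^2\le\Var_{p_t}(g)+\Var_{\pi_A}(g)\le8tJ$, whence
\begin{equation}\label{eq:second}
J\ge\frac{\ep H^2}{4t_1}.
\end{equation}

\smallskip
Averaging \eqref{eq:first} and \eqref{eq:second} shows that
$-H'\ge\frac{\ep^2}{8}(1/\trel+H^2/t_1)$ on the interval considered.
Separating variables,
\[
t_1-\max\{t_0,\trel\}\le\frac8{\ep^2}\int_0^\infty
\frac{dy}{1/\trel+y^2/t_1}=\frac{4\pi}{\ep^2}\sqrt{t_1\trel}.
\]
It remains to add $\trel\le\sqrt{t_1\trel}$ and to note that
$4\pi+\ep^2\le13$.
\end{proof}

\section{Cutoff and consequences}\label{sec:cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
By Lemma~\ref{lem:DC}, we may assume $R\gg(\log|G|)^2$. Then
Proposition~\ref{prop:window} applies for large $n$, and
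Corollary~\ref{cor:density} gives
\begin{equation}\label{eq:close}
\sup_{t\ge\trel}|d_\mu(t)-d_\nu(t)|\le|G|e^{-\sqrt R}\longrightarrow0.
\end{equation}

Suppose that one of the two walks has cutoff at times $t_n$. By
\eqref{eq:lower}, $t_n\gg\trel$. By \eqref{eq:close}, the other walk then
has cutoff at the same times, and $\tmix(\nu)\ge t_n/2\gg\trel$ for large
$n$. Thus (i) and (ii) are equivalent, and they imply (iii). Since
$d_\mu\ge d_\nu$, (iii) implies (iv).

Assume (iv). Fix $\ep\in(0,1/8]$, and let $t_0,t_1$ be as in
Proposition~\ref{prop:window}. As $t_1\ge\trel$, \eqref{eq:close} gives
$d_\mu(t_1)\le1/4$ for large $n$. Hence $t_1\ge\tmix(\mu)\gg\trel$, and the
proposition yields $t_0/t_1\to1$. Since $t_0\le\tmix(\nu)\le t_1$ and $\ep$
is arbitrary, the projected walk has cutoff at time $\tmix(\nu)$. This is
(ii).
\end{proof}

\begin{proof}[Justification of Remark~\ref{rmk:window}]
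Let $t_0,t_1$ be as in Proposition~\ref{prop:window}, with $\ep/4$ in place
of $\ep$. By \eqref{eq:lower} and \eqref{eq:close}, for large $n$,
\[
t_0\le\tmix(\mu,1-\ep)\le\tmix(\mu,\ep)\le t_1.
\]
The proposition bounds $t_1-t_0$ by $C_\ep\sqrt{t_1\trel}$. Since
$t_0\le\tmix(\nu)$, and $\trel\le\tmix(\nu)/\log2$ by \eqref{eq:lower}, the
same bound shows that $t_1\le C'_\ep\,\tmix(\nu)$. The estimate follows.
\end{proof}

\end{document}
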